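\documentclass[aps,pre,onecolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Ising bounds for the aging-induced phase transition beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aging is the growing reluctance of an agent to abandon a state that it has held for long. Mean field theory and simulations indicate that it gives the noisy voter model an Ising-like phase transition. We prove that on any regular graph the stationary state of this model lies, in stochastic order, between two equilibrium Ising measures. For small noise $a$, degree $z$ and activation probability $b/(\tau+2)$ at age $\tau$, their coupling is $K=b\ln(1/a)/2z$ and their fields are of order $\pm b\ln\ln(1/a)$. It follows that the original model, $b=1$, has a transition at positive noise on every nonamenable regular graph. It keeps a consensus for exponentially long times on expanders, and for longer than any power of $1/a$ on lattices of dimension $d\ge2$. As $b\to0$ at fixed $K$ the two bounds merge, and the model acquires the exact Ising equation of state and finite-size scaling. The proof rests on a family of aging dynamics whose stationary distribution is explicit on every graph. One of them orders at fixed noise in all dimensions $d\ge2$.
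\end{abstract}

\maketitle

\section{Introduction}

Many collective phenomena, from magnetism to the spreading of opinions, can be studied with agents that hold one of two states and revise it after looking at their neighbors. When the revision rule obeys detailed balance, the phase diagram is a problem of equilibrium statistical mechanics. Most rules of social interest lack this property, and their ordering is studied through mean field equations and simulations. The difficulty grows when the agents have memory, because the binary states alone no longer form a Markov process.

Aging is a simple form of memory, in which the probability of imitating a neighbor decreases with the time since the last change of state \cite{stark,fernandez}. Artime \emph{et al.}\ \cite{artime} added it to the noisy voter model \cite{kirman,granovsky}. They solved the stationary mean field equations and found a continuous transition at a finite noise. Their simulations on lattices and random networks were compatible with the Ising universality class.

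Later work extended the theory to other aging profiles and to continuous ages, and related aging to nonlinear imitation through an adiabatic approximation \cite{herding,peralta,baron,comparative,universality}. These calculations concern all-to-all interactions. There are rigorous results for other models with memory, such as mean field renewal spins \cite{daipra} and the latent voter model \cite{huo}. For the noisy voter model with aging, we know of no proof of an ordered phase on a graph of bounded degree, nor of a derivation of Ising exponents in finite dimension.

In this paper we compare the model directly with the equilibrium Ising model on the same graph. We prove two-sided bounds on its stationary state, which hold on every regular graph, uniformly in the system size and without any closure approximation. They establish the transition for the rule of Ref.~\cite{artime} on trees and all other nonamenable regular graphs. When imitation is weak they become exact, and they give the Ising critical behavior on lattices in that limit. They do not settle whether the original rule has two phases on $\mathbb Z^d$ at fixed noise, which we prove only for a modified rule.

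Section~\ref{sec:model} defines the model and collects its basic properties. The Ising bounds are stated and proved in Sec.~\ref{sec:bounds}, and their consequences are derived in Sec.~\ref{sec:transition}. We close with a discussion of the mechanism and of the open questions.

\section{Noisy voter model with aging}
\label{sec:model}

Consider a connected graph, finite or infinite, in which every node has $z\ge2$ neighbors. Agent $x$ has a state $s_x=\pm1$ and an age $\tau_x=0,1,2,\dots$, and we write $\phi_x=(s_x,\tau_x)$. Each agent is updated at rate one. With probability
\begin{equation}
a_\pm=\frac{a\,e^{\pm H}}{2\cosh H},\qquad |H|\le1,
\end{equation}
it is assigned the state $\pm$. Here $a$ is the noise, $H$ is an optional bias, and $a/9\le a_\pm\le a$. With the remaining probability $1-a$ the agent selects a neighbor at random and copies its state with probability $p_{\tau_x}$, where $p_k=b/(k+2)$ and $0<b\le1$. The age returns to $0$ if the state changes and grows by one otherwise. If $n_x$ neighbors disagree with $x$, an update therefore flips it with probability
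\begin{equation}
\label{eq:rate}
r_x=a_{-s_x}+q_{\tau_x}\frac{n_x}{z},\qquad q_k=(1-a)p_k .
\end{equation}
The model of Ref.~\cite{artime} has $b=1$ and $H=0$, and its mean field critical noise is $0.07556\ldots$. The amplitude $b$ appears in Refs.~\cite{fernandez,peralta}. Without aging, that is, for constant $p_k$, the magnetization of an initial consensus decays as $e^{-at}$ at $H=0$ on every graph, and no ordered phase exists \cite{granovsky}.

The dynamics preserves an order. We allow infinite ages, with $p_\infty=0$, and set
\begin{equation}
(-,\infty)<\dots<(-,1)<(-,0)<(+,0)<(+,1)<\dots<(+,\infty).
\end{equation}
Drive two copies of the system with the same update times, noise outcomes, selected neighbors and uniform random numbers deciding the activation. A noisy update is a nondecreasing map of $\phi_x$. Since $p_k$ decreases, so is a copying attempt for a given state of the neighbor, and its outcome is no lower when that state is $+$ than when it is $-$. Two copies that start ordered thus remain ordered, and the semigroup $e^{tL}$ of the process maps increasing functions to increasing functions. For two measures we write $\mu\preceq\nu$ if $\mu(F)\le\nu(F)$ for all bounded increasing $F$.

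Let the agents in a finite set $\Lambda$ evolve while all others are frozen at $(+,\infty)$, or at $(-,\infty)$. Two consecutive noisy updates of opposite sign erase the past of an agent, so the process converges to a unique stationary measure $\nu_\Lambda^\pm$. A finite graph is covered by taking $\Lambda$ to be all of it. By the standard theory of attractive systems \cite{liggett}, $\nu_\Lambda^\pm$ converge as $\Lambda$ grows to stationary measures $\nu^\pm$, and every stationary measure lies between them. Because of the noise, ages are finite under all these measures. We denote by $m^\pm$ the mean of $s_x$ under $\nu^\pm$.

Strong noise leaves a single phase. Take $H=0$ and two coupled copies. Give node $x$ the distance $1$ if its two states differ, $1/2$ if only its ages differ, and $0$ otherwise, and let $V_x$ be the mean distance. Noise turns $1$ into at most $1/2$ at rate $a$, and $1/2$ into $0$ at rate $a/2$. Activated copying occurs at rate at most $q_0$. It raises $1/2$ by at most $1/2$, and it raises $0$ only if the selected neighbor has distance $1$. Hence
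\begin{equation}
\label{eq:high}
\frac{dV_x}{dt}\le-\Big(\frac a2-q_0\Big)V_x+q_0\sup_yV_y .
\end{equation}
Since $q_0\le(1-a)/2$, the distances decay exponentially for $a>2/3$, and then $\nu^+=\nu^-$.

\section{Ising bounds on the stationary state}
\label{sec:bounds}

Let $\mu_\Lambda^\pm(K,H)$ be the Ising measure with weight $\exp(K\sum_{\langle xy\rangle}s_xs_y+H\sum_xs_x)$ and boundary condition $\pm$. A bar over a measure will denote its marginal on the states $s_x$. Our main result is the following.

\emph{There are constants $a_0>0$ and $C$, depending only on $z$, such that for all $a\le a_0$, $0<b\le1$ and $|H|\le1$, on every $z$-regular graph and for every finite $\Lambda$,}
\begin{equation}
\label{eq:main}
\mu_\Lambda^\pm(K,H-h)\ \preceq\ \bar\nu_\Lambda^\pm\ \preceq\ \mu_\Lambda^\pm(K,H+h),
\end{equation}
\emph{where}
\begin{equation}
\label{eq:Kh}
K=\frac{b\,\ell}{2z},\qquad h=C\,b\ln\ell,\qquad \ell=\ln\frac1a .
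\end{equation}

The bounds pass to infinite volume. Reversing all states exchanges the two inequalities, so it suffices to prove the first one for both boundary conditions. We construct an explicit measure $\pi$ on states and ages, show that the dynamics can only raise it, and then sum over the ages.

\emph{A solvable family.} We use $u$ for the age of a $+$ agent and $v,w$ for the age of a $-$ agent. Let $A(u)$ and $B(v)$ be positive, nonincreasing and summable, with $A(0)=B(0)=1$. Let $W(u,v)$ be nondecreasing in both arguments, with $W(0,v)=W(u,0)=0$. On configurations with finite ages in $\Lambda$, define
\begin{equation}
\label{eq:pi}
\pi(\phi)\propto\prod_{x\in\Lambda:\,s_x=+}A(\tau_x)\prod_{y\in\Lambda:\,s_y=-}B(\tau_y)\prod_{\langle xy\rangle:\,s_x=+,\,s_y=-}e^{-W(\tau_x,\tau_y)},
\end{equation}
where the last product runs over the discordant edges that meet $\Lambda$.

Fix all agents but $x$, and let $\omega_s(k)$ be the product of the factors involving $x$ when $\phi_x=(s,k)$. Then $\omega_+(0)=\omega_-(0)=1$. Consider the aging dynamics, with generator $L'$, in which $r_x$ is replaced by
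\begin{equation}
\label{eq:rprime}
r'_x=1-\frac{\omega_s(k+1)}{\omega_s(k)} .
\end{equation}
An update of $x$ carries the weight $\omega_s(k+1)$ into $(s,k+1)$. Into $(s,0)$ it carries $\sum_k[\omega_{-s}(k)-\omega_{-s}(k+1)]=1=\omega_s(0)$. Every update thus preserves $\pi$, although detailed balance does not hold. Site-by-site balance of this kind is familiar from queueing networks \cite{kelly} and event-chain Monte Carlo \cite{michel}.

For an increasing function $F$, let $\nabla_xF\ge0$ be the absolute difference between its values after the two possible outcomes, $(s_x,\tau_x+1)$ and $(-s_x,0)$, of an update of $x$. Since $\pi(L'F)=0$,
\begin{equation}
\label{eq:diff}
\pi(LF)=\sum_{x\in\Lambda}\pi\big[s_x(r'_x-r_x)\nabla_xF\big].
\end{equation}
We want this to be nonnegative. The obstacle is the condition $W(u,0)=0$. Under $L'$ an agent ignores neighbors that have just flipped, whereas under $L$ it may copy them.

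\emph{Choice of the weights.} Set $T=\lfloor1/a\rfloor$, $u_0=\lceil\ell^{3z}\rceil$ and $\eta=1/\ell$. We choose $a_0$ so that $\ell\ge128$ and $u_0<T$ for all $a\le a_0$. The sum $Q(k)=\sum_{j<k}q_j$ satisfies
\begin{equation}
\label{eq:Q}
\ln\frac{w+2}{v+2}\le\frac{Q(w)-Q(v)}{(1-a)b}\le\ln\frac{w+1}{v+1},\qquad v\le w .
\end{equation}
We call the ages $u_0\le u<T$ intermediate, write $[\,\cdot\,]_+$ for the positive part, and take
\begin{align}
W(u,v)&=\frac1z\min\Big\{\big[Q(\min(u,T))-Q(u_0)\big]_+,\ Q(v)\Big\},\label{eq:W}\\
A(u)&=(1-a_-)^ue^{-\Gamma(u)},\qquad B(v)=(1-a_+)^v .
\end{align}
Here $\Gamma(u)=\sum_{k<u}\gamma_k$, with $\gamma_k=2\eta p_k+2p_k^2$ for intermediate $k$ and $\gamma_k=2p_k$ otherwise.

For intermediate $u$, let $\theta=\theta(u)\ge1$ be the smallest age with $Q(\theta)\ge Q(u+1)-Q(u_0)$. For $v\ge\theta$, neither $W(u,v)$ nor $W(u+1,v)$ depends on $v$, and their difference is $q_u/z$. Inserting Eq.~\eqref{eq:Q} in $Q(\theta-1)<Q(u+1)-Q(u_0)$ gives
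\begin{equation}
\label{eq:theta}
\theta+1\le\frac{4(u+2)}{u_0+2}\le\frac{4(u+1)}{u_0}.
\end{equation}

We now compare the flip probabilities. For a $+$ agent whose age $u$ is not intermediate, $e^{-2p_u}\le1-p_u$ gives $r'_x\ge a_-+q_u\ge r_x$.

For intermediate $u$, let $j_x$ be the number of its $-$ neighbors younger than $\theta(u)$. Put $X=q_u(n_x-j_x)/z$ and $\xi=(X+\eta q_u)/(1-a_-)$. Then $\xi\le(1+\eta)p_u\le1/2$, $\xi^2\le2p_u^2$, and $\xi-X\le(a+\eta)p_u\le2\eta p_u$. It follows that $\gamma_u+X\ge\xi+\xi^2\ge-\ln(1-\xi)$. Hence $1-r'_x\le(1-a_-)e^{-\gamma_u-X}\le1-a_--X-\eta q_u$, that is,
\begin{equation}
\label{eq:plus}
r'_x-r_x\ge q_u\Big(\eta-\frac{j_x}{z}\Big).
\end{equation}

For a $-$ agent $y$ of age $w$, $r'_y$ is at most $a_+$ plus the sum of $W(\tau_x,w+1)-W(\tau_x,w)$ over its $+$ neighbors $x$. Each term is at most $q_w/z$, so
\begin{equation}
\label{eq:minus}
r_y-r'_y\ge\frac{q_w}{z}\,\#\{x\sim y:\ s_x=+,\ W(\tau_x,w+1)=W(\tau_x,w)\}.
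\end{equation}

\emph{Compensating for young neighbors.} After Eqs.~\eqref{eq:plus} and \eqref{eq:minus} are inserted in Eq.~\eqref{eq:diff}, the only negative terms come from $j_x$. We cancel them one ordered pair of neighbors $(x,y)$ at a time. Only pairs inside $\Lambda$ matter, since frozen agents have infinite age. To each pair we allot a share $1/z$ of the term $\eta q_u$ in Eq.~\eqref{eq:plus}, and the contribution of $x$ to Eq.~\eqref{eq:minus}.

Fix the other agents and an intermediate $u$. Let the arguments $(u,v)$ denote the configuration with $\phi_x=(+,u)$ and $\phi_y=(-,v)$. If $\theta\le w\le u$, then $x$ is counted in Eq.~\eqref{eq:minus} at $(u+1,w)$, and $q_w\ge q_u$. It is therefore enough to show that
\begin{equation}
\label{eq:goal}
\sum_{v<\theta}\pi(u,v)\nabla_xF(u,v)\le\sum_{w=\theta}^{u}\big[\eta\,\pi(u,w)\nabla_xF(u,w)+\pi(u+1,w)\nabla_yF(u+1,w)\big].
\end{equation}
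No positive term is used twice as the pair, the other agents and $u$ vary.

Monotonicity moves the loss at a young neighbor to an older one. Displaying only $\phi_x$ and $\phi_y$, we have for $v\le w$
\begin{align}
\nabla_xF(u,v)&=F\big((+,u+1),(-,v)\big)-F\big((-,0),(-,v)\big)\nonumber\\
&\le F\big((+,u+1),(+,0)\big)-F\big((-,0),(-,w)\big)\nonumber\\
&\le\nabla_yF(u+1,w)+\nabla_xF(u,w).\label{eq:route}
\end{align}
In the last step we added $F((+,u+1),(-,w))$ and subtracted $F((+,u+1),(-,w+1))$, which is no larger. Moreover, $\pi(u+1,w)/\pi(u,w)\ge(1-a)e^{-\gamma_u-q_u}\ge\eta$. Equation~\eqref{eq:goal} thus follows from
\begin{equation}
\label{eq:mass}
\sum_{v<\theta}\pi(u,v)\le\eta\sum_{w=\theta}^{u}\pi(u,w).
\end{equation}

To prove Eq.~\eqref{eq:mass}, note that $\pi(u,k+1)/\pi(u,k)\ge(1-a)e^{-q_k}$ for all $k$. For $k\ge\theta$ the edge $\langle xy\rangle$ does not contribute to this ratio, which is then at least $(1-a)e^{-(1-1/z)q_k}$. Using $(1-a)^T\ge1/4$ and Eq.~\eqref{eq:Q}, we find
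\begin{align}
\sum_{v<\theta}\frac{\pi(u,v)}{\pi(u,\theta)}&\le4\sum_{v<\theta}\frac{\theta+1}{v+1}\le8\ell\,(\theta+1),\\
\sum_{w=\theta}^{u}\frac{\pi(u,w)}{\pi(u,\theta)}&\ge\frac{u+1}{2}\cdot\frac14\Big(\frac{\theta+1}{u+1}\Big)^{1-1/z}\ge\frac{\theta+1}{8}\Big(\frac{u_0}{4}\Big)^{1/z}\ge\frac{\ell^3}{16}(\theta+1).
\end{align}
The second line uses Eq.~\eqref{eq:theta}, both to count the terms and to bound them. The ratio of the two sums is at most $128/\ell^2\le\eta$, as required. We have shown that
\begin{equation}
\label{eq:sub}
\pi(LF)\ge0\quad\text{for every bounded increasing }F .
\end{equation}
Applied to $e^{tL}F$, this says that $\pi(e^{tL}F)$ is nondecreasing in time. Letting $t\to\infty$ gives $\pi\preceq\nu_\Lambda^\pm$.

\emph{Summing over the ages.} Let $J=[Q(T)-Q(u_0)]/z$ be the maximum of $W$, and put $D=J-W$ and $\kappa(k)=[Q(T)-Q(k)]_+$. From Eq.~\eqref{eq:W},
\begin{equation}
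\label{eq:D}
0\le D(\infty,v)\le\frac{\kappa(v)}{z},\qquad 0\le D(u,v)-D(\infty,v)\le\frac{\kappa(u)}{z}.
\end{equation}
Let $Z_A=\sum_uA(u)$ and $Z_B=1/a_+$. Denote by $\langle\cdot\rangle$ the average over independent ages, with law $A/Z_A$ for $+$ agents and $B/Z_B$ for $-$ agents. If $s$ has $N_\pm$ agents of each sign in $\Lambda$ and $E$ discordant edges, then
\begin{equation}
\label{eq:marg}
\bar\pi(s)\propto Z_A^{N_+}Z_B^{N_-}e^{-JE}\,Y(s),\qquad Y(s)=\Big\langle\prod_{\rm discordant}e^{D}\Big\rangle .
\end{equation}

We need two single-agent estimates. The mean of $\Gamma$ under the geometric law $a_-(1-a_-)^u$ is
\begin{equation}
\bar\Gamma=\sum_k\gamma_k(1-a_-)^{k+1}\le b\,[2\ln(u_0+1)+6+18].
\end{equation}
The three terms bound the ages below $u_0$, the intermediate ages and the ages from $T$ on. By Jensen's inequality $a_-Z_A\ge e^{-\bar\Gamma}$, so $Z_A/Z_B\ge e^{2H-\bar\Gamma}$.

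Next, $e^{\kappa(k)}$ is at most the $b$th power of $\max\{1,(T+1)/(k+1)\}$. Under a geometric law of parameter at most $a$, the mean of this maximum is at most $1+2(1+\ell)\le3\ell$. Since $b\le1$, the means $\Phi_\pm=\langle e^\kappa\rangle$ for a $\pm$ agent satisfy
\begin{equation}
1\le\Phi_-\le(3\ell)^b,\qquad 1\le\Phi_+\le e^{\bar\Gamma}(3\ell)^b .
\end{equation}

Let $s^+$ and $s^-$ differ only at $x$, where they equal $+$ and $-$. Let $\Pi$ be the product of $e^D$ over the discordant edges not touching $x$. As $D\ge0$, we have $Y(s^+)\ge\langle\Pi\rangle$. By Eq.~\eqref{eq:D},
\begin{equation}
Y(s^-)\le\Phi_-\Big\langle\Pi\prod_{y\sim x,\ s_y=+}e^{\kappa(\tau_y)/z}\Big\rangle,
\end{equation}
where frozen neighbors have $\kappa=0$. Fix the ages of all agents other than the neighbors $y$ in this product. No discordant edge joins two of them, so $\Pi$ is a constant times $\prod_yg_y(\tau_y)$. Each $y$ has at most $z-1$ edges in $\Pi$, and Eq.~\eqref{eq:D} lets us normalize so that $1\le g_y\le e^{(1-1/z)\kappa}$. Then $\langle g_ye^{\kappa/z}\rangle\le\Phi_+\le\Phi_+\langle g_y\rangle$, and hence $Y(s^-)\le\Phi_-\Phi_+^z\,Y(s^+)$.

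Finally, Eq.~\eqref{eq:Q} shows that $|zJ-b\ell|$ is at most a constant times $b\ln\ell$. We can therefore choose $C$ in Eq.~\eqref{eq:Kh} so that $2h\ge|zJ-b\ell|+(z+1)[\bar\Gamma+b\ln(3\ell)]$. Equation~\eqref{eq:marg} now gives
\begin{equation}
\label{eq:ratio}
\frac{\bar\pi(s^+)}{\bar\pi(s^-)}\ge\exp\Big(2K\sum_{y\sim x}s_y+2H-2h\Big).
\end{equation}
The right-hand side is the corresponding ratio for $\mu_\Lambda^\pm(K,H-h)$, and it increases with $s$. Holley's theorem \cite{holley} states that two positive measures satisfy $\mu\preceq\mu'$ if the conditional probability of $s_x=+$ under $\mu$ given $s$ never exceeds that under $\mu'$ given $s'\ge s$. Hence $\mu_\Lambda^\pm(K,H-h)\preceq\bar\pi\preceq\bar\nu_\Lambda^\pm$, which proves Eq.~\eqref{eq:main}.

\section{Phase transition and critical behavior}
\label{sec:transition}

We first keep $b$ fixed, which includes the original model, and take $H=0$ and the $+$ boundary condition. As $a\to0$, both $K$ and $K/h$ diverge. Let $S$ be a set of $-$ agents whose outer neighbors are all $+$, and let $\partial S$ be the set of edges leaving it. Turning the agents of $S$ to $+$ one at a time in Eq.~\eqref{eq:ratio} produces a configuration $s^S$ with
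\begin{equation}
\label{eq:peierls}
\bar\pi(s)\le e^{-2K|\partial S|+2h|S|}\,\bar\pi(s^S).
\end{equation}
We also use the standard bound $(ez)^k$ on the number of connected sets of $k$ nodes that contain a given node.

\emph{Nonamenable graphs.} Suppose that $|\partial S|\ge\iota|S|$ for all finite $S$, with $\iota>0$. This holds on every regular tree with $z\ge3$. On such graphs Ising order is known to survive an opposing field \cite{jonasson}, and the same Peierls argument applies here. Summing Eq.~\eqref{eq:peierls} over the possible $-$ clusters of $x$ gives
\begin{equation}
\label{eq:order}
\frac{1-m^+}{2}\le\sum_{k\ge1}(ez)^ke^{-2(K\iota-h)k}=a^{b\iota/z-o(1)}\qquad(a\to0).
\end{equation}
Thus $m^+=-m^->0$ for all sufficiently small $a>0$, while Eq.~\eqref{eq:high} gives a unique phase for $a>2/3$. \emph{Aging induces a phase transition at positive noise on every nonamenable regular graph.}

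\emph{Lifetime of a consensus.} Equation~\eqref{eq:sub} also controls the dynamics, through a restricted ensemble of the kind used in the theory of metastability \cite{schonmann}. Let $\mathcal A$ be an increasing event that depends only on the states. Let $\partial\mathcal A$ contain the configurations outside $\mathcal A$ that a single flip can take into it. If $F$ is increasing and $0\le F\le1$, then $\mathbf 1_{\mathcal A}F$ is increasing, and
\begin{equation}
\pi(\mathbf 1_{\mathcal A}LF)\ge\pi\big(L(\mathbf 1_{\mathcal A}F)\big)-|\Lambda|\,\pi(\partial\mathcal A)\ge-|\Lambda|\,\pi(\partial\mathcal A).
\end{equation}
We apply this to $e^{tL}F$ and integrate in time. Let $\mathbb E^+$ refer to the process started from an old consensus, with all agents at $(+,\infty)$. This is the highest configuration, so
\begin{equation}
\label{eq:life}
\mathbb E^+F(\phi_t)\ge\pi(F\,|\,\mathcal A)-t\,|\Lambda|\,\frac{\pi(\partial\mathcal A)}{\pi(\mathcal A)} .
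\end{equation}

Consider an expander with $N\ge4$ nodes, for which $|\partial S|\ge\iota|S|$ whenever $|S|\le N/2$. Random regular graphs with $z\ge3$ have this property with high probability, for an $\iota>0$ independent of $N$ \cite{bollobas}. Let $\mathcal A$ be the event that at most $N/4$ agents are $-$, and let $F=\mathbf 1_{\mathcal A}$. If $a$ is so small that $K\iota-h\ge4$, Eq.~\eqref{eq:peierls} gives $\pi(\partial\mathcal A)/\pi(\mathcal A)\le2^Ne^{-2N}\le e^{-N}$. The magnetization $m=N^{-1}\sum_xs_x$ then obeys
\begin{equation}
\mathbb P^+\big(m(t)<1/2\big)\le tNe^{-N}.
\end{equation}

On $\mathbb Z^d$, where $z=2d$, we have $|\partial S|\ge2d|S|^{1-1/d}$. Let $n$ be the largest integer with $(zn+1)^{1/d}[2h+1+\ln(ez)]\le K$. For $k\le zn+1$, the factors in Eq.~\eqref{eq:peierls}, summed over the clusters of size $k$ through a given node, add up to at most $\exp(-k-Kk^{1-1/d})$. Let $\mathcal A$ be the event that no $-$ cluster has more than $n$ nodes. A configuration in $\partial\mathcal A$ has exactly one larger cluster, of size at most $zn+1$, and turning it to $+$ leads into $\mathcal A$. Therefore
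\begin{equation}
\pi(s_0=-\,|\,\mathcal A)\le e^{-K},\qquad\frac{\pi(\partial\mathcal A)}{\pi(\mathcal A)}\le|\Lambda|\,e^{-R},\qquad R=Kn^{1-1/d}.
\end{equation}
Take $t_*=e^{R/(2d+2)}$, and let $\Lambda$ be the box of radius $\lambda=\lceil8zt_*\rceil$. The boundary can affect the origin before $t_*$ only through a chain of $\lambda$ successive updates along a path. This has probability at most $(zt_*)^\lambda/\lambda!\le e^{-\lambda}$. Equation~\eqref{eq:life} then shows that, on the infinite lattice,
\begin{equation}
\label{eq:lattice}
\sup_{t\le t_*}\mathbb P^+\big(s_0(t)=-\big)\le e^{-K}+O(1/t_*),\qquad\ln t_*\ge\frac{c\,\ell^{\,d}}{(\ln\ell)^{d-1}},
\end{equation}
for small $a$, with $c=c(d,b)>0$. For $d\ge2$ the consensus outlives every power of $1/a$. Without aging it lasts for a time $1/a$.

\emph{The Ising limit.} We now fix $K>0$ and let $b\to0$, with $a=e^{-2zK/b}$. Then $h=Cb\ln(2zK/b)\to0$. If $M^\pm(K,H)$ is the Ising magnetization, Eq.~\eqref{eq:main} gives
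\begin{equation}
\label{eq:eos}
M^\pm(K,H-h)\le m^\pm\le M^\pm(K,H+h),
\end{equation}
where the thermodynamic limit has already been taken.

On the regular tree with $z\ge3$, $M^+=\tanh[H+zf(y)]$, where $f(y)=\operatorname{artanh}(\tanh K\tanh y)$ and $y$ is the largest root of $y=H+(z-1)f(y)$ \cite{baxter}. Let $\tanh K_c=1/(z-1)$. For $K\le K_c$ the root is unique. For $K>K_c$ and $H=0$ it is positive and simple, because $f$ is strictly concave for $y>0$. In both cases $M^+$ is continuous at $H=0$, so the unbiased model satisfies $m^+\to M^+(K,0)$. The limiting transition is continuous, has $\beta=1/2$, and is located at $b\ln(1/a)=2zK_c$.

On $\mathbb Z^d$ the Ising state is unique and continuous in $H$ for $H\ne0$ \cite{friedli}. At fixed $H\neq0$, the distribution of states in every stationary measure therefore converges to it. If the bias is also sent to zero, with $H\ge2h$, every stationary magnetization lies between $M(K,H/2)$ and $M(K,3H/2)$. It thus converges to the spontaneous magnetization of the Ising model. On the square lattice, Yang's formula \cite{yang} gives the limit
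\begin{equation}
\label{eq:yang}
m=\Big[1-\sinh^{-4}\Big(\frac b4\ln\frac1a\Big)\Big]^{1/8}\quad\text{for }a^b<(\sqrt2-1)^4,
\end{equation}
and $m=0$ otherwise, so that $\beta=1/8$. On the line $a^b=(\sqrt2-1)^4$, the Ising magnetization is bounded above and below by constant multiples of $H^{1/15}$ \cite{camia}. By Eq.~\eqref{eq:eos} the same holds for the aging model at each small $b$, throughout the window $2h\le H\le1$ and with constants independent of $b$.

Finite-size scaling follows as well. Take a graph of $N$ nodes and $H=0$. By symmetry, the mean of $|m|^k$ is twice that of the increasing function $[m]_+^k$. The densities of $\mu(K,\pm h)$ relative to $\mu(K,0)$ lie between $e^{-2hN}$ and $e^{2hN}$. Hence, for all $k>0$,
\begin{equation}
\label{eq:fss}
e^{-2hN}\le\frac{\langle|m|^k\rangle_{\rm aging}}{\langle|m|^k\rangle_{\rm Ising}}\le e^{2hN}.
\end{equation}
Whenever $hN\to0$, the mean absolute magnetization, the susceptibility $N\langle m^2\rangle$ and the Binder cumulant are asymptotically those of the Ising model on the same graph. In this regime, the data collapses tested numerically in Ref.~\cite{artime} are exactly those of the Ising model, in every dimension.

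\emph{A rule that orders on lattices.} The field $h$ came from the comparison between $L$ and the solvable family. For a symmetric member of the family no field is needed. Take $H=0$, $A(k)=B(k)=(1-a/2)^k$ and $W(u,v)=Q(\min(u,v))/z$. Equation~\eqref{eq:rprime} becomes
\begin{equation}
\label{eq:elder}
r'_x=1-\Big(1-\frac a2\Big)\exp\Big(-q_{\tau_x}\frac{n_x^>}{z}\Big),
\end{equation}
where $n_x^>$ counts the disagreeing neighbors that are older than $x$. To first order this is Eq.~\eqref{eq:rate} with imitation restricted to elders. A related preference for older opinions was studied in Ref.~\cite{perez}. The stationary measure is exactly Eq.~\eqref{eq:pi}.

Consider a box in $\mathbb Z^d$, $d\ge2$, with $+$ boundary. The conditional weights satisfy $\omega_s(k)\le1$, and $\omega_s(k)\ge1/[2(k+1)]$ for $k<T$. Given its state and all other agents, an agent is thus younger than $k_0$ with probability at most $2k_0/\ell$. If $s_0=-$, a contour of some number $n$ of discordant edges surrounds the origin.

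If at least half of these edges have both ages at least $k_0$, reversing the states inside the contour at fixed ages multiplies the weight by at least $e^{nQ(k_0)/2z}$. Otherwise, at least $n/2z$ of the at most $2n$ endpoints are younger than $k_0$. The probability of a given contour is therefore at most
\begin{equation}
e^{-nQ(k_0)/2z}+4^n(2k_0/\ell)^{n/2z}.
\end{equation}
The number of contours grows at most exponentially with $n$ \cite{friedli}. Choosing first $k_0$ large and then $a$ small makes $\pi(s_0=-)\le1/4$ in every box. The rates are local and continuous, so any limit point as the box grows is stationary. This measure and its mirror image are two ordered phases of the rule \eqref{eq:elder} at fixed noise.

\section{Discussion}

We have shown that the noisy voter model with aging is enclosed between two Ising models on every regular graph. For the original rule, this proves an ordered phase on nonamenable graphs and long-lived order on expanders and lattices. For weak imitation, it yields the Ising equation of state, critical exponents and finite-size scaling.

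The value of $K$ has a simple interpretation. An agent opposed by a fixed fraction $f$ of its neighbors keeps its state up to age $\tau$ with a probability of order $\tau^{-bf}$, until noise intervenes at $\tau\sim1/a$. The mean lifetimes of its two states are then roughly in the ratio $a^{b(2f-1)}$, which is the Boltzmann factor of an Ising spin with coupling $b\ln(1/a)/2z$. Imitation is linear in $f$, but aging places it in an exponent. The inverse temperature is set by the logarithm of the noise, and not by the noise itself.

Several questions remain. On $\mathbb Z^d$ any nonzero field selects one phase, so Eq.~\eqref{eq:main} cannot prove coexistence for the original rule at fixed noise. This resembles the problem of the stability of Ising coexistence under nonreversible perturbations \cite{crawford}. At fixed $b$, the bounds also leave open the behavior in a critical region of width $h$, and hence the exponents at $b=1$. Our constants are far from optimal and give no useful numerical value of the critical noise. Finally, the proof uses equal degrees, and heterogeneous networks would require a different comparison measure.

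\end{document}
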